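\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\Vert #1\Vert}

\title{A Short Proof of Dissipativity and of the Existence of Inertial
Manifolds for Diffusive Burgers Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Vukadinovic's theorem that periodic diffusive Burgers
equations with low-wavenumber instability have asymptotically complete inertial
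manifolds in one and two space dimensions. The Cole-Hopf transform, normalized
to have mean one, is applied before any estimate is made. One differential
inequality and the positivity of the heat kernel then give global existence and
a convex absorbing set, which all solutions enter by the same, arbitrarily
small, time. No gauge function is needed, and the destabilizing Fourier
multiplier is only required to have a bounded symbol.
\end{abstract}
\noindent{\em Mathematics subject classification:} 35K55, 35B41, 35B42, 37L25

\section{Introduction}
This paper concerns the viscous Burgers equation for a periodic gradient field,
perturbed by a linear term which feeds energy into the long waves. Such
equations are second-order relatives of the Kuramoto-Sivashinsky equation of
combustion theory. The basic examples are the Burgers-Sivashinsky equation
(BSE),
\[
\partial_tU+(U\cdot\nabla)U=\Delta U+(\alpha-1)U,
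\]
and the nonlocal Quasi-Steady equation (QSE) of \cite{BFHS},
\[
\partial_tU+(U\cdot\nabla)U=\Delta U+\alpha\big(I-(I-\Delta)^{-1}\big)U .
\]

Because of the unstable modes, any absorbing set has to be produced by the
nonlinearity. In one dimension the classical method is to subtract a suitable
gauge function from the solution (see \cite{CEES,G}; an absorbing set for QSE
was obtained in \cite{BFHR}). In two dimensions the nonlinearity does not
conserve energy. Molinet \cite{M} overcame this for BSE by combining the gauge
function with a one-sided bound on the divergence. The more recent proof of
global regularity for BSE by Larios and Martinez \cite{LM} also rests on such a
bound.

Inertial manifolds \cite{FST} reduce the long-term dynamics to a system of
ODEs. Their standard construction requires a spectral-gap condition which fails
for Burgers equations, since the nonlinearity contains a derivative.
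Vukadinovic \cite{V} removed this derivative by the Cole-Hopf transform. He
obtained inertial manifolds in one and two dimensions whenever the
destabilizing term is an $L^p$ Fourier multiplier for some $p>2$. The later
constructions of Kostianko and Zelik \cite{KZ} and of Kukavica \cite{Kuk} allow
more general nonlinearities, and \cite{NLSY} studies the smoothness of the
manifold, but these works are confined to one dimension. We know of no other
proof of the two-dimensional result.

Most of the work in \cite{V} goes into the absorbing set, which is constructed
in the original variables, following \cite{M}. This takes $L^p$ estimates for
the positive parts of $\partial_{x_i}u_i$, the gauge function inequality quoted
from \cite{CEES}, and several energy estimates. Here all of these are replaced
by one inequality for the transformed equation. Let $\psi>0$ be the Cole-Hopf
variable, normalized so that its spatial mean $\av\psi$ is one. The growth rate
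of $\log\nn\psi_{H^2}$ is controlled by the Dirichlet integral of $\log\psi$,
and the same integral is dissipated by $-\av{\log\psi}$. As a result, a
suitable positive combination $E$ of these two nonnegative quantities satisfies
\[
\frac{dE}{dt}+cE^{6/5}\le C .
\]
The computation is the same in both dimensions, includes the forcing, and uses
only the boundedness of the symbol. The absorbing set it gives is convex, so
the equation can be prepared by a nearest-point projection, without a Lipschitz
extension theorem. Finally, the normalization makes the transform a bijection,
so the manifold is carried back to the Burgers equation by a change of
coordinates.

The idea of gaining the spectral-gap condition from the Cole-Hopf transform is
that of \cite{V}, but no result of that paper is used. Following an average of
the logarithm of a positive solution, and interpolating against its conserved
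mass, are both devices of Nash \cite{Nash}. The use of a superlinear
differential inequality to forget the initial datum is also well known (see
Ghidaglia's lemma in \cite{Temam}). Our contribution is the functional $E$ and
the proof of dissipativity based on it.

Section 2 describes the equations and the transform. Section 3 proves global
well-posedness and dissipativity. Section 4 recalls the classical existence
theorem for inertial manifolds, with its proof, and deduces the main result,
Theorem \ref{main}.

\section{The Class of Equations and the Normalized Cole-Hopf Transform}
Let $d\in\{1,2\}$ and $L>0$. All functions are real and $L$-periodic in each
variable, and $\av f$ is the mean of $f$ over $[-L/2,L/2]^d$. We consider
\begin{equation}\label{burgers}
\partial_tU+(U\cdot\nabla)U=\Delta U+TU+\nabla G,\qquad U=\nabla\phi .
\end{equation}
Here $G=G(x)$ has zero mean, and $T$ is a Fourier multiplier which preserves
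real functions and whose symbol $m$ satisfies
\begin{equation}\label{symbol}
\sup_{k\in\Z^d}|m(k)|<\infty,\qquad m(0)=0 .
\end{equation}
The symbol of any $L^p$ multiplier is bounded, as one sees by applying the
operator to a single Fourier mode. Hence (\ref{symbol}) covers the class of
\cite{V}, and in particular BSE, QSE and the forced Burgers equation.

Define
\[
\psi=\Psi(U):=\frac{e^{-\phi/2}}{\av{e^{-\phi/2}}},\qquad
u:=\log\psi,\qquad V:=Tu-\tfrac12G .
\]
The function $\psi$ does not depend on the additive constant in $\phi$, and
\[
\av\psi=1,\qquad \av V=0,\qquad U=-2\nabla u .
\]
Since $(U\cdot\nabla)U=2\nabla|\nabla u|^2$, equation (\ref{burgers}) says that
$u_t-\Delta u-|\nabla u|^2-V$ is a function $b(t)$ of time alone. Equivalently,
$\psi_t=\Delta\psi+(V+b)\psi$, and taking the mean shows that
$b=-\av{\psi V}$. Thus (\ref{burgers}) is equivalent to either of the equations
\begin{align}
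\psi_t&=\Delta\psi+N(\psi),\qquad N(\psi):=\big(V-\av{\psi V}\big)\psi,
\label{psi}\\
u_t&=\Delta u+|\nabla u|^2+V-\av{\psi V},\label{u}
\end{align}
under the constraint $\av\psi=1$. Note that $\av{N(\psi)}=0$ under this
constraint.

\section{Mathematical Setting and Absorbing Sets}
Let $\cH^s$ be the periodic Sobolev space with the norm
$\nn f_s=\av{|(I-\Delta)^{s/2}f|^2}^{1/2}$, and let
$H^s=\{\nabla\phi:\phi\in\cH^{s+1}\}$ carry the same norm. By (\ref{symbol}),
$T$ is bounded on each $\cH^s$. In this section $G\in\cH^1$, and $c,C$ denote
positive constants depending only on $L$, $\sup|m|$ and $\nn G_1$. We use the
Sobolev inequalities and the product estimate which follows from them,
\begin{equation}\label{sob}
|f|_{L^6}\le C\nn f_1,\qquad |f|_{L^\infty}\le C\nn f_2,\qquad
\nn{fg}_s\le C\nn f_s\nn g_2\quad(s=1,2).
\end{equation}
The heat semigroup preserves positivity, and its $L^6\to L^\infty$ bound gives
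\begin{equation}\label{heat}
|e^{t\Delta}f|_{L^\infty}\le C(1+t^{-1/4})\nn f_1,\qquad t>0 .
\end{equation}

The phase space for (\ref{psi}) is the open set $\Omega$ of strictly positive
functions in the affine Hilbert space $X=\{\psi\in\cH^2:\av\psi=1\}$. It is the
union of the closed, bounded, convex sets
\[
K_\rho=\{\psi\in X:\ \nn\psi_2\le\rho,\ \psi\ge1/\rho\},\qquad\rho\ge1 .
\]
By (\ref{sob}), there is $\delta_\rho>0$ such that the closed
$\delta_\rho$-neighborhood of $K_\rho$ in $X$ lies in the interior of
$K_{2\rho}$. We begin with the routine local theory.

\begin{lemma}\label{local}
{\rm(i)} The map $\Psi:H^1\to\Omega$ is a bijection. On each bounded set it is
Lipschitz, with values in some $K_\rho$, and $\Psi^{-1}$ is Lipschitz on each
$K_\rho$. If $G\in\cH^s$ with $s\in\{1,2\}$, then $N:K_\rho\to\cH^s$ is
Lipschitz.

{\rm(ii)} For $\psi_0\in\Omega$, equation (\ref{psi}) has a unique maximal
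solution $\psi\in C([0,t_*);\Omega)\cap L^2_{\rm loc}([0,t_*);\cH^3)$. It
depends continuously on $\psi_0$, uniformly on compact time intervals. If
$t_*<\infty$, the solution is not contained in any $K_\rho$. Under $\Psi$,
these solutions correspond exactly to the solutions of (\ref{burgers}) in
$C([0,t_*);H^1)\cap L^2_{\rm loc}([0,t_*);H^2)$.
\end{lemma}

\begin{proof}
Let $h$ be smooth on a compact interval, and let $f,g$ take values in that
interval and range over a ball of $\cH^2$. The identity
$\Delta h(f)=h'(f)\Delta f+h''(f)|\nabla f|^2$ shows that $h(f)$ is bounded in
$\cH^2$, and the same is true of $h'(f)$. From
\[
h(f)-h(g)=(f-g)\int_0^1h'\big(g+\theta(f-g)\big)\,d\theta,\qquad
\nabla h(f)=h'(f)\nabla f
\]
and (\ref{sob}), we see that $f\mapsto h(f)$ is Lipschitz in $\cH^2$, and that
$\nn{h(f)}_3$ is at most a multiple of $1+\nn f_3$. Taking for $h$ the
exponential and the logarithm, with $\av\phi=0$, proves (i).

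For (ii), note that $e^{t\Delta}K_\rho\subset K_\rho$ and
$\nn{e^{t\Delta}f}_2\le Ct^{-1/2}\nn f_1$ for $t\le1$. If $\psi_0\in K_\rho$,
Duhamel's formula is therefore a contraction on the continuous curves in $X$
within distance $\delta_\rho$ of $e^{t\Delta}\psi_0$, on a time interval
depending only on $\rho$. This gives existence, uniqueness, continuous
dependence and the continuation criterion. As $N(\psi)$ is continuous in
$\cH^1$, the energy estimate for the heat equation gives
$\psi\in L^2_{\rm loc}\cH^3$ and $\psi_t\in L^2_{\rm loc}\cH^1$. The bounds on
$h(f)$ identify the two solution classes, and the computation of Section 2 is
valid in them.
\end{proof}

The role of the gauge function is taken over by the following consequence of
Jensen's inequality. For $\psi\in\Omega$ and $u=\log\psi$, put
\[
R=\nn\psi_2,\qquad D=R^{1/2}+\nn{\nabla u}_0^2 .
\]
Since $\av\psi=1$, we have $R\ge1$ and $D\ge1$.

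\begin{prop}\label{jensen}
For every $\psi\in\Omega$,
\[
\nn V_1\le C(1+\nn{\nabla u}_0),\qquad |\av{\psi V}|\le CD^{5/6},\qquad
0\le-\av u\le CD^{5/6}.
\]
\end{prop}

\begin{proof}
The first bound follows from $Tu=T(u-\av u)$ and Poincar\'e's inequality. As
$\psi$ is a probability density bounded by $CR$,
\[
|\av{\psi f}|\le\av{\psi f^6}^{1/6}\le CR^{1/6}\nn f_1\le CD^{1/3}\nn f_1 .
\]
The choice $f=V$ gives the second bound. By Jensen's inequality,
$\av{\log\psi}\le0\le\av{\psi\log\psi}$. Hence
$0\le-\av u\le\av{\psi(u-\av u)}$, and the choice $f=u-\av u$ gives the third.
\end{proof}

\begin{theorem}\label{diss}
Assume (\ref{symbol}) and $G\in\cH^1$. Then (\ref{psi}) generates a global
semigroup $S(t)$ on $\Omega$, and the solutions starting in a given $K_r$ all
remain in one set $K_{r'}$. For each $\tau>0$ there is $\rho=\rho(\tau)$ such
that
\begin{equation}\label{absorb}
S(t)\Omega\subset K_\rho\qquad\mbox{for all }t\ge\tau .
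\end{equation}
\end{theorem}

\begin{proof}
{\em The differential inequality.} Pair (\ref{psi}) with $(I-\Delta)^2\psi$. By
(\ref{sob}), for almost every $t<t_*$,
\[
\frac12\frac d{dt}R^2+\nn\psi_3^2\le R^2+C\nn V_1R\,\nn\psi_3-\av{\psi V}R^2 .
\]
Interpolation gives $R^3\le\nn\psi_0\nn\psi_3^2$, while
$\nn\psi_0^2\le|\psi|_{L^\infty}\av\psi\le CR$. Therefore
$\nn\psi_3^2\ge cR^{5/2}$. We apply Young's inequality, divide by $R^2$, and
use the first bound of Proposition \ref{jensen}. For some constant $\kappa>0$,
this gives
\begin{equation}\label{logR}
\frac d{dt}\log R+cR^{1/2}\le\kappa\big(1+\nn{\nabla u}_0^2\big)-\av{\psi V}.
\end{equation}
On the other hand, the mean of (\ref{u}) is
\begin{equation}\label{mean}
\frac d{dt}\av u=\nn{\nabla u}_0^2-\av{\psi V}.
\end{equation}
Consequently the functional
\[
E=\log R-(\kappa+1)\av u
\]
satisfies $E'+cR^{1/2}+\nn{\nabla u}_0^2\le\kappa+\kappa\av{\psi V}$. By
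Proposition \ref{jensen}, the right-hand side is at most $CD^{5/6}$, and
$0\le\log R\le E\le CD^{5/6}$. Young's inequality now yields
\begin{equation}\label{key}
E'+cD\le C,\qquad\mbox{and hence}\qquad E'+cE^{6/5}\le C .
\end{equation}
We integrate the first inequality. For the second, $C_1(1+t^{-5})$ is a
supersolution when $C_1$ is large, and it tends to infinity as $t\to0$. Thus,
for $0\le t_0<t<t_*$,
\begin{equation}\label{E}
E(t)+c\int_{t_0}^tD\,ds\le E(t_0)+Ct,\qquad E(t)\le C(1+t^{-5}).
\end{equation}

{\em The lower bound.} Write Duhamel's formula for (\ref{u}) on $[t_0,t]$ and
discard the nonnegative term $|\nabla u|^2$. By (\ref{heat}), Proposition
\ref{jensen} and Young's inequality, the remaining integrand satisfies
\[
\big|e^{(t-s)\Delta}\big(V-\av{\psi V}\big)(s)\big|_{L^\infty}
\le C\big((t-s)^{-1/2}+D(s)\big).
\]
In view of (\ref{E}), we obtain the pointwise bound
\begin{equation}\label{lower}
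u(t)\ge e^{(t-t_0)\Delta}u(t_0)-C\big(1+t+E(t_0)\big).
\end{equation}

{\em Conclusion.} If $\psi_0\in K_r$, then $u(0)\ge-\log r$ and
$E(0)\le(\kappa+2)\log r$. On a bounded time interval, (\ref{E}) and
(\ref{lower}) with $t_0=0$ keep the solution in a set $K_{r'}$ which depends
only on $r$ and the interval. So $t_*=\infty$.

Now fix $\tau>0$, and let $C_\tau$ denote constants independent of $\psi_0$. By
(\ref{E}), $E(t)\le C_\tau$ for $t\ge\tau/4$, and
$\int_{\tau/4}^{\tau/2}D\,ds\le C_\tau$. Choose $t_0\in[\tau/4,\tau/2]$ with
$D(t_0)\le C_\tau$. Then $\nn{u(t_0)}_1\le C_\tau$, because $E$ controls
$\av u$ and $D$ controls $\nabla u$. So (\ref{lower}) and (\ref{heat}) give
$u(\tau)\ge-C_\tau$. Since also $R(\tau)\le e^{E(\tau)}\le C_\tau$, we have
$S(\tau)\Omega\subset K_\rho$ for some $\rho$. The identity
$S(t)=S(\tau)S(t-\tau)$ gives (\ref{absorb}), which in turn makes $r'$
independent of the time interval.
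\end{proof}

\begin{rem}
The dimension entered only through the Sobolev inequalities and (\ref{heat}).
These also hold for $d=3$, and so does Theorem \ref{diss}.
\end{rem}

Lemma \ref{local} translates the theorem into the original variables.

\begin{cor}\label{cor}
Under the same assumptions, (\ref{burgers}) is globally well-posed in $H^1$,
and bounded sets have bounded orbits. For each $\tau>0$ there is a ball of
$H^1$ which contains every solution at all times $t\ge\tau$.
\end{cor}

\section{Inertial Manifolds}
Let $Z=\{w\in\cH^2:\av w=0\}$, so that $X=1+Z$. The operator $A=-\Delta$ is
self-adjoint in $Z$. Its eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ are the
numbers $(2\pi/L)^2|k|^2$ with $k\in\Z^d\setminus\{0\}$. We write $P_n$ for the
orthogonal projection onto the first $n$ eigenfunctions, and $Q_n=I-P_n$. For
$d\le2$,
\begin{equation}\label{gaps}
\sup_n\,(\lambda_{n+1}-\lambda_n)=\infty .
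\end{equation}
We recall the classical argument (see \cite{Richards} for a quantitative
result). Given $J$, take distinct primes $p_1,\dots,p_J\equiv3\pmod4$, and an
integer $a\ge1$ with $a+j\equiv p_j\pmod{p_j^2}$ for all $j$. If $p_j$ divides
a sum of two squares, then so does $p_j^2$. Hence none of $a+1,\dots,a+J$ has
the form $|k|^2$.

\begin{defin}\label{def}
A finite-dimensional Lipschitz manifold $M\subset H^1$ is an inertial manifold
for (\ref{burgers}) if solutions starting on $M$ remain on it and if, for some
$\mu>0$ and every bounded set $\cU\subset H^1$,
\[
{\rm dist}_{H^1}(U(t),M)\le C_\cU e^{-\mu t},\qquad U(0)\in\cU,\quad t\ge0 .
\]
It is asymptotically complete if for every solution $U$ there is a solution
$\widetilde U:[\tau,\infty)\to M$, for some $\tau\ge0$, such that
$\nn{U(t)-\widetilde U(t)}_1\to0$ as $t\to\infty$.
\end{defin}

The starting time $\tau$ calls for a comment. In \cite{V} the definition is
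written for an abstract equation with $\tau=0$, and it is verified for the
prepared equation. The same holds here, by Theorem \ref{theory}. The prepared
and the original equations agree only on an absorbing set. What the original
equation inherits, in \cite{V} as well as here, is therefore tracking from some
time on, called eventual tracking in \cite{Kuk}; neither argument gives
$\tau=0$ for it. In \cite{V} this time depends on the solution. Here it will be
any positive number fixed in advance.

Consider in $Z$ the equation
\begin{equation}\label{abstract}
w_t+Aw=F(w),
\end{equation}
with $F$ globally Lipschitz and solutions understood in the mild sense. The
next theorem is classical \cite{FST,FSTi}. To have the constant in
(\ref{track}) at hand, we include the Lyapunov-Perron proof, in the arrangement
of \cite[Section 2]{Z}.

\begin{theorem}\label{theory}
Let $F:Z\to Z$ be bounded by $\ell>0$ and Lipschitz with constant $\ell$.
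Suppose that $\gamma:=\lambda_{n+1}-\lambda_n\ge8\ell$, and put
$\mu=(\lambda_n+\lambda_{n+1})/2$. Then there is a Lipschitz map
$\Phi:P_nZ\to Q_nZ$ whose graph $\Gamma$ is invariant under (\ref{abstract}).
For every solution $w$ on $[0,\infty)$ and every $\sigma>0$, there is a
solution $v:\R\to\Gamma$ with
\begin{equation}\label{track}
\nn{w(t)-v(t)}_2\le\frac8\gamma\Big(3\ell+\frac{\nn{w(0)}_2}\sigma\Big)
e^{-\mu(t-\sigma)},\qquad t\ge\sigma .
\end{equation}
\end{theorem}

\begin{proof}
Let $Y$ be the space of measurable $f:\R\to Z$ with
$\nn f_Y=\sup_te^{\mu t}\nn{f(t)}_2<\infty$. For $f\in Y$, the function
\[
\cG f(t)=\int_{-\infty}^te^{-(t-s)A}Q_nf(s)\,ds
-\int_t^\infty e^{-(t-s)A}P_nf(s)\,ds
\]
solves $z_t+Az=f$. Since $\lambda_{n+1}-\mu=\mu-\lambda_n=\gamma/2$, the norm
of $\cG$ on $Y$ is at most $4/\gamma\le1/(2\ell)$.

Let $\Gamma$ be the set of values $v(0)$ of those solutions $v:\R\to Z$ for
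which $\sup_{t\le0}e^{\mu t}\nn{v(t)}_2<\infty$. This condition is preserved by
translations in time, so $\Gamma$ is invariant. By variation of constants, the
restrictions to $t\le0$ of such solutions with $P_nv(0)=p$ are exactly the
fixed points of
\[
v\mapsto e^{-tA}p+\cG\big({\bf1}_{t<0}F(v)\big).
\]
This map is a contraction with constant $1/2$ in the weighted norm on
$(-\infty,0]$, and it is Lipschitz in $p$. Hence $\Gamma$ is the graph of the
Lipschitz map $\Phi(p)=Q_nv(0)$.

Given $w$, extend it by zero to $t<0$, and let $\chi(t)=\min(t^+/\sigma,1)$.
Then $v=\chi w+z$ solves (\ref{abstract}) on $\R$ provided that
\[
z=\cG\big(F(\chi w+z)-\chi F(w)-\chi'w\big).
\]
For $z=0$, the argument of $\cG$ vanishes when $t>\sigma$ and is bounded by
$B=3\ell+\nn{w(0)}_2/\sigma$, because $\nn{w(t)}_2\le\nn{w(0)}_2+\ell t$ for
$t\ge0$. So the right-hand side is a contraction of $Y$ with constant $1/2$,
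and its fixed point satisfies $\nn z_Y\le(8/\gamma)Be^{\mu\sigma}$. For $t\le0$
we have $v=z$, so $v$ lies on $\Gamma$. For $t\ge\sigma$ we have $v-w=z$, which
gives (\ref{track}).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\in\{1,2\}$, let the symbol of $T$ satisfy (\ref{symbol}), and let
$G\in\cH^2$. Then (\ref{burgers}) has an asymptotically complete inertial
manifold $M$. More precisely, given $\tau>0$, one can choose $M$ and
$C_\tau,\mu>0$ so that for every solution $U$ with $U(0)\in H^1$ there is a
solution $\widetilde U:[\tau,\infty)\to M$ with
\begin{equation}\label{final}
\nn{U(t)-\widetilde U(t)}_1\le C_\tau e^{-\mu(t-\tau)},\qquad t\ge\tau .
\end{equation}
\end{theorem}

\begin{proof}
{\em Preparation.} Put $\sigma=\tau/2$, and take $\rho=\rho(\sigma)$ from
Theorem \ref{diss}. The nearest-point projection $\Pi$ of $X$ onto the closed
convex set $K_{2\rho}$ is $1$-Lipschitz. By Lemma \ref{local}, the map
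\[
F:Z\to Z,\qquad F(w)=N\big(\Pi(1+w)\big),
\]
is bounded and Lipschitz, with some common constant $\ell>0$. As long as
$\psi=1+w$ stays in $K_{2\rho}$, equations (\ref{psi}) and (\ref{abstract})
coincide. By (\ref{gaps}), we can choose $n$ so that
\[
\gamma\ge8\ell\qquad\mbox{and}\qquad
\frac8\gamma\Big(3\ell+\frac\rho\sigma\Big)\le\delta_\rho .
\]
Let $\Gamma$ and $\mu$ be given by Theorem \ref{theory}.

{\em The manifold.} The set
\[
\cO=\{\psi_0\in\Omega:\ S(t)\psi_0\in{\rm int}\,K_{2\rho}
\mbox{ for all }t\ge0\}
\]
is positively invariant. It is open in $X$, because by (\ref{absorb}) the
condition need only be imposed on the compact interval $[0,\sigma]$. The two
equations have the same solutions starting in $\cO$. So
$\cM=\cO\cap(1+\Gamma)$ is positively invariant under $S(t)$, and it is a
relatively open subset of an $n$-dimensional Lipschitz graph. By Lemma
\ref{local}, $\Psi^{-1}$ is bi-Lipschitz on $K_{2\rho}$. Hence
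\[
M=\Psi^{-1}(\cM)=\{-2\nabla\log\psi:\ \psi\in\cM\}
\]
is an $n$-dimensional Lipschitz manifold in $H^1$, positively invariant under
(\ref{burgers}).

{\em Tracking.} Let $U$ be a solution and $\psi=\Psi(U)$. By (\ref{absorb}),
$w(t)=\psi(t+\sigma)-1$ solves (\ref{abstract}) for $t\ge0$, and
$\nn{w(0)}_2\le\rho$. Take $v$ from Theorem \ref{theory} and set
$\widetilde\psi(t)=1+v(t-\sigma)$. Then
\[
\nn{\psi(t)-\widetilde\psi(t)}_2\le\delta_\rho e^{-\mu(t-\tau)},
\qquad t\ge\tau .
\]
Since $\psi(t)\in K_\rho$, it follows that
$\widetilde\psi(t)\in{\rm int}\,K_{2\rho}$ for all $t\ge\tau$. For these times
$\widetilde\psi$ therefore solves (\ref{psi}) and lies in $\cM$; in particular
$\cM$ is not empty. Thus $\widetilde U=\Psi^{-1}(\widetilde\psi)$ satisfies
(\ref{final}). This also proves the exponential attraction for $t\ge\tau$. For
$0\le t\le\tau$ it follows from the boundedness of orbits in Corollary
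\ref{cor}, after enlarging $C_\cU$.
\end{proof}

\begin{rem}
The final conclusion of \cite{V} is formulated in the norm of $H^0$. The
attraction and tracking estimates above imply those in this weaker norm, and
$M$ is also a Lipschitz manifold in $H^0$. Indeed, let $U_i=\nabla\phi_i\in M$
with $\av{\phi_i}=0$, and let $\psi_i=\Psi(U_i)$. The $\phi_i$ are uniformly
bounded and $P_nZ$ is finite-dimensional, so, with constants depending on $M$,
\[
\nn{U_1-U_2}_1\lesssim\nn{P_n(\psi_1-\psi_2)}_2\lesssim\nn{\psi_1-\psi_2}_0
\lesssim\nn{\phi_1-\phi_2}_0\lesssim\nn{U_1-U_2}_0 .
\]
\end{rem}

\end{document}
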